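\documentclass[11pt]{amsart}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\per}{\operatorname{per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\varepsilon}

\title{Counting Extremal $\{p,q\}$-Animals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An animal in a regular tessellation is extremal if its perimeter is as small as its number of tiles allows. Malen, Rold\'an and Toal\'a-Enr\'iquez proved that spiral animals are extremal, and found four sequences of sizes at which the extremal animal is unique. Here, we give a single square-root formula for the minimum perimeter in all Euclidean and hyperbolic tessellations, and show that it is a lower bound in every tessellation with larger degrees. We then take up Harary and Harborth's problem of enumerating extremal animals. We list all sizes at which there is only one. In the hyperbolic cases, we find the asymptotics of the logarithm of their number, which is typically of order $\sqrt n$ for $n$ tiles, and we show that the exact number can be computed in polynomial time.
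\end{abstract}

\maketitle

\section{Introduction}

A \emph{$\{p,q\}$-animal} is a finite, edge-connected set of tiles in the tessellation of the plane by regular $p$-gons, $q$ at each vertex. We always assume that $(p-2)(q-2)\ge4$. The plane is Euclidean when equality holds, and hyperbolic otherwise. The \emph{perimeter} of a set of tiles is the number of edges that belong to exactly one of them. An animal is \emph{extremal} if no animal with the same number of tiles has smaller perimeter.

In 1976 \cite{HH}, Harary and Harborth found the minimum perimeter in the three Euclidean cases, and asked how many animals attain it. Kurz \cite{Kurz} answered this for $\{4,4\}$. In the hyperbolic cases, the limiting ratio of minimum perimeter to area was computed by H\"aggstr\"om, Jonasson and Lyons \cite{HJL} and by Higuchi and Shirai \cite{HS}. Malen, Rold\'an and Toal\'a-Enr\'iquez \cite{MRT} then proved that a spiral with $n$ tiles is extremal for every $n$. They also exhibited four sequences of animals that are the only extremal animals of their size.

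Subsequently, Rold\'an and Toal\'a-Enr\'iquez \cite{RT} used Sturmian words to express the perimeter of the spiral through the index of its last layer and a phase defined by cases. D'Achille, Jacquier and Ruszel \cite{DJR} described the minimizers, in the dual setting, by conditions on strips attached to a layered ball. These works do not count the extremal hyperbolic animals or decide when there is only one. To our knowledge, both questions have remained open.

\subsection{Main Results}

Throughout, we write
\[
a=p-2,\qquad b=q-2,\qquad D=ab-4,\qquad M=\max(a,b),
\]
and for $n\ge1$ we define
\begin{equation}\label{eq:P}
\Delta(n)=\frac{aD\,n^2+4aq\,n-4(M-b)}{b},\qquad
P(n)=2\left\lceil\frac{an+\sqrt{\Delta(n)}}2\right\rceil-an .
\end{equation}
Thus $P(n)$ is the least integer that is at least $\sqrt{\Delta(n)}$ and has the parity of $pn$. We also put
\[
f(n)=\frac{an+2-P(n)}2,\qquad g(n)=\frac{an+2+P(n)}2 .
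\]

\begin{thm}\label{thm:per}
Among $\{p,q\}$-animals with $n$ tiles, the minimum perimeter is $P(n)$, the maximum number of interior vertices is $f(n)$, and the minimum number of vertices is $g(n)$. Moreover, in any tessellation of the plane whose tiles have at least $p$ sides and whose vertices have degree at least $q$, every set of $n$ tiles has perimeter at least $P(n)$.
\end{thm}

For $\{3,6\}$, $\{4,4\}$ and $\{6,3\}$ we get $\Delta(n)=6n$, $16n$ and $48n-12$, which are the formulas of \cite{HH}. For $\{4,5\}$, for example, $P(n)=2\lceil\sqrt{(n^2+10n)/3}\,\rceil$. The first assertion puts the values found in \cite{MRT,RT} in a new form, and its proof does not use spirals. The second is a discrete analogue of the isoperimetric comparison theorems of Weil and Bol. It refines Oh's lower bound $n\sqrt{aD/b}$ \cite{Oh} to one that is sharp for every $n$. For earlier Weil-type inequalities in the Euclidean cases, see \cite{ABH} and the first version of \cite{Oh}.

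Let $E(n)$ be the number of extremal $\{p,q\}$-animals with $n$ tiles, up to isometries. For a set $X$ of tiles, let $N(X)$ be the set of their vertices. We regard $N(X)$ as a set of tiles of the dual $\{q,p\}$-tessellation, so that $N$ can be iterated.

\begin{defn}
The \emph{seeds} of the $\{p,q\}$-tessellation are: one tile; two adjacent tiles; if $p=3$, the animal with three tiles; and, if $p\in\{3,4\}$, the $q$ tiles around a vertex with one more tile attached.
\end{defn}

\begin{thm}\label{thm:unique}
We have $E(n)=1$ if and only if $n=|N^k(K)|$ for some $k\ge0$, where either $k$ is even and $K$ is a seed of the $\{p,q\}$-tessellation, or $k$ is odd and $K$ is a seed of the $\{q,p\}$-tessellation. In that case the extremal animal is $N^k(K)$.
\end{thm}

The first two seeds give the four sequences of \cite{MRT}, which are therefore the complete list exactly when $p,q\ge5$. For $\{4,5\}$, uniqueness holds for $n=1,2,5,6,8,13,18,30,35,42,61,\dots$, where $6$ and $35$ begin a fifth sequence. The new content of Theorem \ref{thm:unique} is the hyperbolic case; for polyominoes and polyhexes, compare \cite{Kurz,Dias}.

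In general, $E(n)$ is governed by the rounding in Equation (\ref{eq:P}). We measure it by the \emph{defect}
\[
d(n)=\tfrac b4\left(P(n)^2-\Delta(n)\right),
\]
which is a nonnegative integer of size $O(n)$. When $D>0$, let $\alpha>1$ be the growth constant of \cite{MRT}, given by $\alpha+\alpha^{-1}=ab-2$.

\begin{thm}\label{thm:asym}
Let $D>0$. Then $\log E(n)=O\big(\sqrt{d(n)+1}\,\big)$, and there is a positive continuous function $\varphi$ of period $1$, depending on $p$ and $q$, such that
\[
\log E(n)=\left(\varphi\Big(\log_\alpha\frac n{\sqrt{d(n)}}\Big)+o(1)\right)\sqrt{d(n)}\qquad\text{as }d(n)\to\infty .
\]
If $p=q$ is sufficiently large, then $\varphi$ is not constant.
\end{thm}

Consequently, $\log E(n)$ has order $\sqrt n$ for most $n$ (Corollary \ref{cor:typical}). In contrast, Kurz's formula gives $\log E(n)=O(n^{1/4})$ for polyominoes. Although extremal hyperbolic animals are too numerous to list in polynomial time, they can be counted exactly.

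\begin{thm}\label{thm:exact}
For each hyperbolic pair $\{p,q\}$, the number $E(n)$ can be computed in time polynomial in $n$.
\end{thm}

Our main tool is to pass repeatedly from an animal to its set of interior vertices. Alternating between a tessellation and its dual in this way is an idea of \cite{HJL,MRT}. What we add is a quadratic form preserved by this process, and an account of how far a given animal departs from it at each step.

The paper is organized as follows. Section 2 contains two preliminary lemmas, and Section 3 proves Theorem \ref{thm:per}. Sections 4, 5 and 6 prove Theorems \ref{thm:unique}, \ref{thm:asym} and \ref{thm:exact}, respectively. In Section 7 we give two consequences and state what remains open.

\section{Definitions and Preliminary Results}

A \emph{tessellation} is a locally finite decomposition of the plane into closed polygons, any two of which are disjoint or meet in one vertex or one edge. We identify its vertices with the tiles of the dual tessellation, and refer to tiles and vertices together as \emph{cells}. A star marks quantities of the dual, so $f^*,g^*,E^*$ are obtained by exchanging $p$ and $q$.

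Let $\Gamma$ be the bipartite graph joining each tile to its vertices. For a finite set $X$ of tiles, let $I(X)$ be the set of \emph{interior vertices}, those all of whose tiles are in $X$. The set $N^k(X)$ consists of the cells reached from $X$ by walks of length $k$ in $\Gamma$, and
\[
W\subseteq I^k(X)\iff N^k(W)\subseteq X .
\]
In particular, $I^k(X)$ is empty for large $k$.

Tiles are \emph{adjacent} if they share an edge, and connectivity refers to this relation. If $X$ is connected, so is $N(X)$. We call $X$ \emph{filled} if its complement is connected. If $X$ is filled, so is $I(X)$, because its complement is the set of vertices of the complement of $X$. To \emph{pad} a connected set is to enlarge it to a prescribed size by adding adjacent tiles one at a time.

\begin{lem}\label{lem:euler}
Let $X$ be a nonempty finite set of tiles with $c$ components, whose union has $c'$ components as a subset of the plane, so that $1\le c'\le c$. Let $w(X)=\sum_{T\in X}(\deg T-2)$, where $\deg T$ is the number of sides of $T$. Then
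\[
\per(X)\le w(X)+2c-2|I(X)|,\qquad |N(X)|+|I(X)|\le w(X)+c+c' .
\]
Both are equalities if $X$ is filled.
\end{lem}

\begin{proof}
Let $X$ have $n$ tiles and $e$ edges, of which $e_2$ lie in two tiles of $X$. The adjacency graph of $X$ has $e_2-n+c$ bounded faces, which include one for each interior vertex. The graph formed by the vertices and edges of $X$ has $e-|N(X)|+c'$ bounded faces, which include the tiles of $X$. In either graph, any other bounded face would enclose a finite component of the complement of $X$. Hence
\[
|I(X)|\le e_2-n+c,\qquad |N(X)|\le e-n+c',
\]
with equalities if $X$ is filled. Now use $e+e_2=w(X)+2n=\per(X)+2e_2$.
\end{proof}

The function $\Delta$ is positive and increasing, and $\sqrt{\Delta(n)}\le P(n)<\sqrt{\Delta(n)}+2$. Since $g(n)=\lceil(an+2+\sqrt{\Delta(n)})/2\rceil$, it follows that
\begin{equation}\label{eq:mono}
P(n')\ge P(n)-1\quad\text{for }n'\ge n,\qquad\qquad g(n+1)\ge g(n)+\lfloor a/2\rfloor .
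\end{equation}
Next, consider the quadratic polynomial
\[
F(n,m)=abnm-an(n-2)-bm(m-2).
\]
It is unchanged when $(a,n)$ is exchanged with $(b,m)$, and it satisfies
\begin{equation}\label{eq:F}
(an+2-2m)^2-\Delta(n)=\tfrac4b\big(M-F(n,m)\big).
\end{equation}
Thus $d(n)=M-F(n,f(n))$. Also $f(n)\ge0$, because $F(n,0)\le a\le M$.

\begin{lem}\label{lem:adj}
For integers $n,m\ge1$, we have $m\le f(n)$ if and only if $g^*(m)\le n$.
\end{lem}

\begin{proof}
By Equation (\ref{eq:F}), the first condition says that $F(n,m)\le M$ and $2m\le an+2$. By its dual, the second says that $F(n,m)\le M$ and $2n\ge bm+2$. We have
\[
F(n,m)=\tfrac{an}2(bm+2-2n)+\tfrac{bm}2(an+2-2m)+an+bm ,
\]
and $an+bm>M$. So $F(n,m)\le M$ and $2m\le an+2$ force $2n>bm+2$. Conversely, if $2n\ge bm+2$ and $2m>an+2$, then $4m>abm$, which contradicts $ab\ge4$.
\end{proof}

In particular, $f$ is nondecreasing.

\section{Proof of Theorem \ref{thm:per}}

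\begin{lem}\label{lem:filled}
In a tessellation whose tiles have at least $p$ sides and whose vertices have degree at least $q$, every filled set $X$ of $n\ge1$ tiles satisfies $|I(X)|\le f(n)$ and $|N(X)|\ge g(n)$.
\end{lem}

\begin{proof}
We treat all pairs $\{p,q\}$ together, by induction on the least $k$ for which $I^k(X)$ is empty. Let $S=I(X)$. If $S$ is empty, then $|S|\le f(n)$. Otherwise, the induction hypothesis applies to $S$ in the dual and gives $g^*(|S|)\le|N(S)|\le n$. So again $|S|\le f(n)$, by Lemma \ref{lem:adj}. Finally, Lemma \ref{lem:euler} gives $|N(X)|\ge an+2-f(n)=g(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:per}]
Let $X$ be a set of $n$ tiles in a tessellation as in Lemma \ref{lem:filled}. If $X$ is filled, then $\per(X)\ge an+2-2f(n)=P(n)$. If not, let $\bar X$ be the union of $X$ with the finite components of its complement. Then $\bar X$ is filled, and (\ref{eq:mono}) gives
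\begin{equation}\label{eq:holes}
\per(X)=\per(\bar X)+\per(\bar X\setminus X)\ge P(|\bar X|)+3>P(n).
\end{equation}

From now on the tessellation is regular. If $X$ is an animal, then $P(n)\le\per(X)\le an+2-2|I(X)|$, so $|I(X)|\le f(n)$. Applying this to the dual animal $N(X)$ gives $n\le f^*(|N(X)|)$, that is, $|N(X)|\ge g(n)$.

It remains to find an animal with $n$ tiles and at least $f(n)$ interior vertices, since by Lemma \ref{lem:euler} it will attain all three bounds. We use induction on $n+f(n)$, over all pairs $\{p,q\}$. If $m=f(n)$ is $0$, any animal will do. Otherwise $f^*(m)<g^*(m)\le n$, so by induction there is a dual animal $S$ with $m$ tiles and $|N(S)|=g^*(m)\le n$. Pad $N(S)$ to $n$ tiles. All of $S$ is interior in the result.
\end{proof}

\begin{cor}\label{cor:crit}
A set $X$ of $n$ tiles of the $\{p,q\}$-tessellation has perimeter $P(n)$ if and only if it is connected and $|I(X)|\ge f(n)$. In that case $|I(X)|=f(n)$, $|N(X)|=g(n)$, and $X$ is a filled set bounded by a simple cycle.
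\end{cor}

\begin{proof}
If $\per(X)=P(n)$, then $X$ is filled by (\ref{eq:holes}). So $|I(X)|=f(n)+c-1$ by Lemma \ref{lem:euler}, and Lemma \ref{lem:filled} forces $c=1$. Since $X$ and its complement are both connected, their common boundary is a simple cycle. The other assertions were shown above.
\end{proof}

\section{Unique extremal $\{p,q\}$-animals}

We begin by relating $E$ to $E^*$. The equality below is a counterpart of the constant-isomer phenomenon for Euclidean animals \cite{Dias,BB}.

\begin{lem}\label{lem:lift}
Suppose that $m=f(n)\ge1$, and let $y=n-g^*(m)\ge0$. If $S$ is an extremal dual animal with $m$ tiles, then every animal $X\supseteq N(S)$ with $n$ tiles is extremal and has $I(X)=S$. If $y=0$, then $E(n)=E^*(m)$.
\end{lem}

\begin{proof}
The first statement follows from Corollary \ref{cor:crit}, as $S\subseteq I(X)$. Now let $y=0$, let $X$ be any extremal animal with $n$ tiles, and put $S=I(X)$. Since $S$ is filled, $n=g^*(m)\le|N(S)|\le n$, and so $X=N(S)$. Lemmas \ref{lem:euler} and \ref{lem:filled} applied to $S$ give
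\[
bm+c+c'=g^*(m)+|I(S)|\le g^*(m)+f^*(m)=bm+2 .
\]
Hence $S$ is connected and $|I(S)|=f^*(m)$, so $S$ is extremal. Thus $N$ and $I$ are mutually inverse bijections between the two families, and they commute with isometries.
\end{proof}

An interior vertex requires at least three tiles. So $f^*(1)=f^*(2)=0$, which gives $g^*(1)=q$ and $g^*(2)=2q-2$.

\begin{lem}\label{lem:seeds}
Suppose that $f(n)=0$ or $n>g^*(f(n))$. Then $E(n)=1$ if and only if $n$ is the size of a seed of the $\{p,q\}$-tessellation. Every seed satisfies this hypothesis and is extremal.
\end{lem}

\begin{proof}
If $f(n)=0$, then $n<q$ and all animals with $n$ tiles are extremal. There is only one if $n\le2$, or if $n=p=3$. In the other cases, one animal has all its tiles around a common vertex, and another has no vertex common to all its tiles. For the second, pad a tile with two neighbors on disjoint edges if $p\ge4$, and a triangle with its three neighbors if $p=3$.

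Next, let $n=q+1$ and $p\le4$. Then $q\ge4$ and $f(n)=1$. An extremal animal consists of the $q$ tiles around a vertex and one tile attached to one of their $q$ or $2q$ perimeter edges. These edges are all equivalent under symmetries, so $E(n)=1$.

It remains to assume that $m=f(n)\ge1$, $y=n-g^*(m)\ge1$ and $E(n)=1$, and to deduce that $n=q+1$ and $p\le4$. Since $n<g^*(m+1)\le g^*(m)+b$, we have $y\le q-3$ and $q\ge4$. Fix an extremal dual animal $S$ with $m$ tiles, and let $A=N(S)$. By Lemma \ref{lem:lift}, all paddings of $A$ to $n$ tiles are isometric, and any isometry between two of them preserves $S$ and $A$.

We have $f(|A|)=f(|A|+1)=m$. So $A$ is extremal, with perimeter $\ell=P(|A|)$, and $P(|A|+1)=\ell+p-2$. Therefore a tile outside $A$ shares at most one edge with $A$, and there are exactly $\ell$ tiles adjacent to $A$. By (\ref{eq:mono}), $\ell\ge P(q)-1=aq-1\ge y$. If $y\ge2$, one padding uses only tiles adjacent to $A$ and another does not, which is impossible. So $y=1$, and the symmetry group of $A$ is transitive on its $\ell$ perimeter edges. If its rotation subgroup has order $k$, then $k$ divides $p$, $q$ or $2$, and
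\[
\ell\le2k\le2\max(p,q).
\]

If $m=1$, then $\ell=aq$ and $k=q$. So $p\le4$ and $n=q+1$, as required. Suppose that $m\ge2$. Since $g^*$ is strictly increasing, $f(2q-2)=2$, and
\[
\ell\ge P(2q-2)-1=a(2q-2)-3 .
\]
For $p\ge4$ this exceeds $2\max(p,q)$. For $p=3$ it gives $\ell\ge7$, so $k\ge4$ and the rotations are centered at a vertex $o$. The dual animal $S$ is an invariant closed disk, so it contains the fixed point $o$. Being connected, it also contains at least $k$ neighbors of $o$, and $m\ge k+1$. As $m$ vertices of a plane graph span at most $2m-5$ bounded triangular faces, $f^*(m)\le2m-5$. Hence
\[
\ell=g^*(m)+2-2m=(b-2)m+4-f^*(m)\ge(q-6)m+9 .
\]
This exceeds $2k$ if $q\ge8$, and also if $q=7$, where $k=7$.

Finally, if $q=6$, then $k=6$, $|A|\ge g^*(7)=24$ and $\sqrt{6|A|}\le\ell\le12$. So $n=25$, and $S$ consists of $o$ and its six neighbors. But the seven vertices of a straight strip of five triangles form a set $S'$ with $|N(S')|\le25$, by Lemma \ref{lem:euler}. Padding $N(S')$ gives a second extremal animal with $25$ tiles, a contradiction.
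\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
We first show by induction on $k$ that $N^k(K)$ is the unique extremal animal of its size. For $k=0$ this is Lemma \ref{lem:seeds}. Suppose that it holds for a dual animal $S=N^k(K)$ with $m$ tiles. It suffices to show that $g^*(m+1)>g^*(m)$, for then $f(g^*(m))=m$ and Lemma \ref{lem:lift} applies with $y=0$.

If $q\ge4$, this follows from (\ref{eq:mono}). If $q=3$, we need $f^*(m+1)=f^*(m)$, which by Lemma \ref{lem:adj} means that $m+1$ is not a value of $g$. Here $p\ge6$, so consecutive values of $g$ differ by at least $2$. If $k\ge1$, then $m$ is a value of $g$, and we are done. If $k=0$, then $m\in\{1,2,3,p+1\}$, while $g(1)=p$ and $g(2)=2p-2>p+2$.

Conversely, let $E(n)=1$. As long as $f(n)\ge1$ and $n=g^*(f(n))$, replace $n$ by $f(n)$ and pass to the dual. This preserves uniqueness by Lemma \ref{lem:lift}, and it decreases $n+f(n)$. By Lemma \ref{lem:seeds}, the process ends at a seed $K$. If it takes $k$ steps, the original animal is $N^k(K)$.
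\end{proof}

\section{Asymptotic enumeration}

In this section $D>0$. We write $c$ and $C$ for positive constants that depend only on $p$ and $q$, and \emph{class} means isometry class. Let $\mu=\max(p,q)$ and $\lambda=\sqrt\alpha$, so that $\lambda+\lambda^{-1}=\sqrt{ab}$ and $\lambda-\lambda^{-1}=\sqrt D$.

We first record how the defect is distributed. Let $\theta_n=(P(n)-\sqrt{\Delta(n)})/2$, which is the fractional part of $(an+2-\sqrt{\Delta(n)})/2$. Then
\begin{equation}\label{eq:theta}
d(n)=\theta_n\big(\sqrt{abD}\,n+O(1)\big).
\end{equation}
The difference $\sqrt{\Delta(n)}-n\sqrt{aD/b}$ converges, and $\sqrt{aD/b}$ is irrational because $abD=(ab-2)^2-4$ is not a square. So $\theta_n$ is equidistributed in $[0,1)$. Taking $n$ with $\theta_n$ near $1/2$, we see that $\log_\alpha(n/\sqrt{d(n)})$ approaches any prescribed value modulo $1$ along some sequence with $d(n)\to\infty$.

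\subsection{Peeling an extremal animal}

Let $(a_j,f_j)$ be $(a,f)$ for even $j$ and $(b,f^*)$ for odd $j$. For integers $x,y$, put
\[
u=\sqrt{a_j}\Big(x+\frac{2a_{j+1}+4}D\Big),\qquad v=\sqrt{a_{j+1}}\Big(y+\frac{2a_j+4}D\Big),
\]
and define $\xi_j(x,y)=\lambda u-v$ and $\eta_j(x,y)=\lambda^{-1}u-v$. These coordinates have the following properties, each checked by substitution.
\begin{itemize}
\item[(P1)] $\xi_j-\eta_j=\sqrt{a_jD}\,x+C_j$, where $C_j>0$ depends only on the parity of $j$.
\item[(P2)] $\xi_0\eta_0=M-F(x,y)-\kappa$, where $\kappa=M+4(ab+a+b)/D$.
\item[(P3)] $\eta_j$ is decreasing in $y$, and $|\eta_j(x,f_j(x))|\le C'$ for a constant $C'$ and all $x\ge1$. This is because $f(x)=\lambda^{-1}\sqrt{a/b}\,x+O(1)$, and similarly for $f^*$.
\item[(P4)] If $x_{j-1}+x_{j+1}=a_jx_j+2+s$, then
\begin{align*}
\xi_j(x_j,x_{j+1})&=\lambda^{-1}\xi_{j-1}(x_{j-1},x_j)-\sqrt{a_{j+1}}\,s,\\
\eta_j(x_j,x_{j+1})&=\lambda\,\eta_{j-1}(x_{j-1},x_j)-\sqrt{a_{j+1}}\,s .
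\end{align*}
\end{itemize}

Fix $n$, and write $d=d(n)$, $\xi=\xi_0(n,f(n))$ and $\eta=\eta_0(n,f(n))$. Since $2f(n)\le an+2$, we have $\xi>0$. Moreover,
\begin{equation}\label{eq:xieta}
\xi=\sqrt{aD}\,n+O(1),\qquad|\eta|\le C',\qquad\xi\eta=d-\kappa .
\end{equation}
Define a model sequence by $z_0=n$, $z_1=f(n)$ and $z_{j-1}+z_{j+1}=a_jz_j+2$, and put $\ep_j=\lambda^j\eta$. By (P4) and (P1),
\begin{equation}\label{eq:model}
\xi_j(z_j,z_{j+1})=\lambda^{-j}\xi,\qquad\eta_j(z_j,z_{j+1})=\ep_j,\qquad\sqrt{a_jD}\,z_j=\lambda^{-j}\xi-\ep_j-C_j .
\end{equation}

Now let $X$ be an extremal animal with $n$ tiles. Let $X_j=I^j(X)$ have $x_j$ cells and $c_j$ components, and suppose that $X_J\ne\emptyset$. For $j<J$, let $Y_j=X_j\setminus N(X_{j+1})$. These sets and $X_J$ are pairwise disjoint, because $X_{j+2}\subseteq N(X_{j+1})\subseteq X_j$. Each $X_j$ is filled, so for $1\le j\le J$ Lemma \ref{lem:euler} gives
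\begin{equation}\label{eq:s}
s_j:=x_{j-1}+x_{j+1}-a_jx_j-2\ \ge\ |Y_{j-1}|+c_j-1\ \ge\ 0 .
\end{equation}
We put $L_J=\sum_{j=1}^J(J-j+1)s_j$.

\begin{lem}\label{lem:peel}
In this setting:
\begin{enumerate}
\item $\xi_J(x_J,x_{J+1})\le\lambda^{-J}\xi$ and $-C'\le\eta_J(x_J,x_{J+1})\le\ep_J$.
\item $\sum_{j=1}^J\lambda^{J-j}\sqrt{a_{j+1}}\,s_j\le\ep_J+C'$, and hence $L_J\le C(\ep_J+C')$.
\item $x_J\le z_J+(\ep_J+C')/\sqrt{a_JD}$, and $x_j\ge z_j$ for all $j\le J+1$.
\end{enumerate}
In particular, if $z_0,\dots,z_J$ are positive, then $X_J\neq\emptyset$ for every extremal $X$ with $n$ tiles.
\end{lem}

\begin{proof}
Lemma \ref{lem:filled} and (P3) give $\eta_J(x_J,x_{J+1})\ge-C'$. Iterating (P4) then gives (1) and (2), and (P1) gives the upper bound in (3). The numbers $\delta_j=\sqrt{a_j}(x_j-z_j)$ satisfy $\delta_0=\delta_1=0$ and $\delta_{j-1}+\delta_{j+1}\ge\sqrt{ab}\,\delta_j$. Since $\sqrt{ab}\ge2$, they are nonnegative and nondecreasing. The last assertion follows by induction on $J$.
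\end{proof}

Give each cell of $Y_j$ the \emph{label} $J-j$. By (\ref{eq:s}), the labels sum to at most $L_J$. We have
\[
X=N^J(X_J)\cup\bigcup_{j<J}N^j(Y_j).
\]
Thus $X$ is determined by $X_J$, the labeled cells, and $n$. Indeed, the parity of $J$ is given by the type of $X_J$, and increasing $J$ by $2$ strictly enlarges the union. The next lemma says that these data are cheap to connect.

\begin{lem}\label{lem:link}
There is a set $Z$ of at most $4L_J$ cells, containing the labeled ones, such that $X_J\cup Z$ is connected when we use the edges of $\Gamma$ together with the adjacencies within $X_J$.
\end{lem}

\begin{proof}
Put $Y_J=X_J$, and start with $Z=Y_0\cup\dots\cup Y_{J-1}$, which has at most $L_J$ cells. For $i\ge j$, call $y\in Y_i$ a \emph{source} of the component of $X_j$ that contains $N^{i-j}(y)$. For $j=J,J-1,\dots,0$, we enlarge $Z$ so that all sources of any one component of $X_j$ are connected to each other. For $j=J$ this already holds.

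The set $X_{j-1}$ is a union of $c_j+|Y_{j-1}|$ connected pieces: the sets $N(K)$ for the components $K$ of $X_j$, and the single cells of $Y_{j-1}$. The sources of each piece are already connected, and every cell of the piece is within $\Gamma$-distance $J-j+1$ of one of them. So two pieces that overlap or are adjacent have sources joined by a path in $\Gamma$ with at most $3(J-j+1)$ inner cells. By (\ref{eq:s}), adding at most $s_j$ such paths to $Z$ completes the step. In total we add at most $3L_J$ cells, and $X_0$ is connected.
\end{proof}

We can also run the process backwards.

\begin{lem}\label{lem:inflate}
Let $J$ be even, and let $W$ be an animal with $z_J$ tiles and $|I(W)|\ge z_{J+1}$. Then there is an extremal animal $X$ with $n$ tiles such that $W\subseteq I^J(X)$.
\end{lem}

\begin{proof}
Suppose that $W_j$ is connected, $|W_j|=z_j$ and $|I(W_j)|\ge z_{j+1}$. Then $|N(W_j)|\le z_{j-1}$ by Lemma \ref{lem:euler}. Pad $N(W_j)$ to a set $W_{j-1}$ of size $z_{j-1}$. It satisfies $I(W_{j-1})\supseteq W_j$. Starting from $W_J=W$, we reach a set $X=W_0$, which is extremal by Corollary \ref{cor:crit}.
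\end{proof}

\subsection{The order of growth}

\begin{prop}\label{prop:order}
We have $\log E(n)\le C\sqrt{d+1}$ for all $n$, and $\log E(n)\ge c\sqrt d$ when $d$ is large.
\end{prop}

\begin{proof}
Suppose that $x_J\le x$ and $L_J\le L$. Adding at most $x$ cells to $X_J\cup Z$ gives a connected subgraph of $\Gamma$ with at most $h=2x+4L$ cells. It is traced by a walk of length $2h$, so there are at most $2\mu^{2h}$ such subgraphs up to isometries. There are then at most $2^h$ choices for $X_J$ and at most $2^{h+L}$ for the labels. So the number of classes of extremal $X$ with $n$ tiles that admit such a $J$ is at most
\begin{equation}\label{eq:code}
(2\mu)^{4x+9L+1}.
\end{equation}

Let $R=\sqrt{d+1}$. Given $X$, take the least $J$ such that $\lambda^{-J}\xi\le R$ or $X_{J+1}=\emptyset$. Since $\eta<\xi$ and $\xi\eta\le R^2$, minimality gives $\ep_J\le\lambda R$. So $L_J\le CR$. Also $x_J\le CR$: in the first case by Lemma \ref{lem:peel}(1) and (P1), and in the second because $\eta_J(x_J,0)\le\ep_J$. Now (\ref{eq:code}) gives the upper bound.

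For the lower bound, fix a large constant $K$, let $d$ be large in terms of $K$, and put $R=\sqrt{\xi\eta}$. Choose an even $J\ge0$ with $R/(\alpha K)<\ep_J\le R/K$, and let $k=\lfloor\lambda\ep_J/(2\sqrt a)\rfloor$. By (\ref{eq:model}), we have $cK^2k\le z_J\le CK^2k$. Moreover,
\[
\eta_0(z_J-k,z_{J+1})\ge\ep_J/2>C' .
\]
So by (P3), an extremal animal $A$ with $z_J-k$ tiles has at least $z_{J+1}$ interior vertices. It has at least $P(z_J-k)/p\ge cK^2k$ adjacent tiles. Adding any $k$ of them gives an animal $W$ to which Lemma \ref{lem:inflate} applies, and there are at least $(cK^2)^k$ choices.

Now fix an extremal $X$, and count the choices for which a copy of $W$ lies in $X_J$. There are at most $2\mu x_J$ isometries that place $A$ in $X_J$. By Lemma \ref{lem:peel}(3), the rest of $X_J$ has at most $Ck$ tiles, with $C$ independent of $K$. Therefore
\[
E(n)\ge\frac{(cK^2)^k}{2^{Ck}\,CK^2k},
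\]
which is at least $2^k$ when $K$, and then $d$, are large. Since $k$ has order $\sqrt d$, we are done.
\end{proof}

\subsection{The function $\varphi$}

Let $G(x,t)$ be the number of classes of $\{p,q\}$-animals $W$ with $x$ tiles and $\eta_0(x,|I(W)|)\le t$. The next lemma uses the standard method of concatenation; for hyperbolic animals, compare \cite{MW}.

\begin{lem}\label{lem:H}
There is a function $H:(0,\infty)^2\to[0,\infty)$, homogeneous of degree $1$ and nondecreasing in each variable, such that $r^{-1}\log G(x_r,t_r)\to H(x,t)$ along every sequence with $r\to\infty$ and $(x_r,t_r)/r\to(x,t)$.
\end{lem}

\begin{proof}
Choose a hyperbolic translation $\gamma$ of the tessellation and a half-plane $\Pi$ whose images $\gamma^i\Pi$ are pairwise disjoint. Choose a vertex $o\in\Pi$ from which the complement of $\Pi$ subtends an angle less than $\pi/3$. Every animal has a supporting line through one of its vertices. Moving that vertex to $o$ and rotating by a multiple of $2\pi/q$, we obtain a copy that lies in $\Pi$ and has $o$ as a vertex. For a suitable integer constant $c_0$ and every $k\ge1$, there is a connected set $Q$ of at most $c_0k$ tiles containing all tiles at $o,\gamma o,\dots,\gamma^ko$.

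Let $x'>k(x+c_0)$. Take animals $W_1,\dots,W_k$ counted by $G(x,t)$, and a fixed extremal animal $W_0$ with $x'-k(x+c_0)$ tiles. Place $W_i$ in $\gamma^i\Pi$ as above, add $Q$, and pad to an animal $U$ with $x'$ tiles. Since $\eta_0$ is affine and $|I(U)|\ge\sum|I(W_i)|$, we have $\eta_0(x',|I(U)|)\le k(t+C)$.

The class of $U$ has at most $2\mu x'$ representatives containing a given tile of $Q$. From the representative, we recover $W_1,\dots,W_k$ by deleting $W_0$ and then choosing $c_0k$ of the remaining $k(x+c_0)$ tiles to delete. Hence, for $t'\ge k(t+C)$,
\begin{equation}\label{eq:concat}
\log G(x',t')\ge k\big(\log G(x,t)-C\log(2x)\big)-C\log(2x').
\end{equation}

Define $H(x,t)$ as the supremum of $\limsup r^{-1}\log G(x_r,t_r)$ over all sequences as in the statement. It is homogeneous, and it is finite because $G(x,t)\le C^x$. Given $\delta>0$, fix a term with $r$ large, $(x_r,t_r)/r$ close to $(x,t)$, and $\log G(x_r,t_r)\ge(H(x,t)-\delta)r$. Consider any sequence with $(x'_\rho,t'_\rho)/\rho\to(x',t')$, where $x'\ge x$ and $t'\ge t$. Applying (\ref{eq:concat}) with $k=\lfloor(1-\delta)\rho/r\rfloor$ and letting $\delta\to0$ gives $\liminf\rho^{-1}\log G(x'_\rho,t'_\rho)\ge H(x,t)$. This proves both convergence and monotonicity.
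\end{proof}

We now define
\begin{equation}\label{eq:phi}
\varphi(\tau)=\limsup_{i\to\infty,\ i\in\mathbb Z}H\Big(\alpha^{\tau+i},\frac{\alpha^{-\tau-i}}{\sqrt{aD}}\Big)\in[0,\infty].
\end{equation}
It has period $1$, and Lemma \ref{lem:H} gives $\varphi(\tau+\delta)\le\alpha^{|\delta|}\varphi(\tau)$. So if $\varphi$ is finite and positive at one point, then it is finite, positive and continuous everywhere.

\begin{proof}[Proof of Theorem \ref{thm:asym}]
The first assertion is part of Proposition \ref{prop:order}. For the second, write $R=\sqrt d$. Consider a sequence of $n$ along which $R\to\infty$ and $\log_\alpha(n/R)-m\to\tau\in[0,1]$ for some integers $m=m(n)$. Every sequence with $d\to\infty$ has such a subsequence. We will show that $R^{-1}\log E(n)\to\varphi(\tau)$. By Proposition \ref{prop:order}, this also shows that $\varphi$ is finite and positive.

Since $d=O(n)$, we have $m\to\infty$. For a large fixed $i$, let $J=2(m-i)$, and let $H_i$ be the $i$-th term in (\ref{eq:phi}). By (\ref{eq:xieta}) and (\ref{eq:model}),
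\[
\frac{\ep_J}R\to\frac{\alpha^{-\tau-i}}{\sqrt{aD}},\qquad\frac{z_J}R\to\alpha^{\tau+i}\big(1-O(\alpha^{-2i})\big).
\]
In particular, $z_0,\dots,z_J$ are eventually positive, so $X_J\ne\emptyset$ for every extremal $X$. We will use twice that a set with $O(z_J)$ elements has at most $\exp(O(i\alpha^{-i})R)$ subsets with $O(\ep_J)$ elements.

\emph{Lower bound.} By Lemma \ref{lem:inflate}, each class counted by $G(z_J,\ep_J)$ has a representative inside $X_J$ for some extremal $X$. By Lemma \ref{lem:peel}(3), it is obtained from $X_J$ by deleting $O(\ep_J)$ tiles. Hence
\begin{equation}\label{eq:lower}
\liminf R^{-1}\log E(n)\ge\big(1-O(\alpha^{-2i})\big)H_i-O(i\alpha^{-i}).
\end{equation}
Taking the upper limit in $i$ gives $\liminf R^{-1}\log E(n)\ge\varphi(\tau)$.

\emph{Upper bound.} Fix a large integer $T$, and let $J'=2(m-T)$. For large $n$ and any extremal $X$, Lemma \ref{lem:peel}(2) gives $\sum_{j\le J'}s_j/\ep_j\le2$. Therefore
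\[
\sum_{J\le J'}\frac{L_J}{\ep_J}=\sum_{j\le J'}\frac{s_j}{\ep_j}\sum_{J=j}^{J'}(J-j+1)\lambda^{j-J}\le C .
\]
So for some $i\in[T,2T]$, depending on $X$, the level $J=2(m-i)$ satisfies $L_J\le C\ep_J/T$. Take $Z$ from Lemma \ref{lem:link}. Let $W$ consist of $X_J$, the tiles in $Z$, and all tiles at the vertices in $Z$. Then $W$ is an animal with $|W\setminus X_J|\le CL_J$ and $I(W)\supseteq X_{J+1}$. By Lemma \ref{lem:peel},
\[
z_J\le|W|\le z_J+C\ep_J,\qquad\eta_0(|W|,|I(W)|)\le(1+C/T)\,\ep_J .
\]
By Lemma \ref{lem:H}, there are at most $\exp\big(((1+C/T)H_i+o(1))R\big)$ classes of such $W$. We recover $X$ from $W$ by choosing the subset $W\setminus X_J$, the labeled cells in $W\cup N(W)$, and their labels. Both subsets have $O(\ep_J)$ elements, and there are at most $2^{O(\ep_J)}$ choices of labels. Hence
\[
\limsup R^{-1}\log E(n)\le(1+C/T)\max_{T\le i\le2T}H_i+O(T\alpha^{-T}).
\]
Letting $T\to\infty$ gives the upper bound $\varphi(\tau)$.

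\emph{Nonconstancy.} Let $p=q$ be large, so that $\lambda\ge2$ and both $\alpha/a^2$ and $D/a^2$ are close to $1$. By the remark after (\ref{eq:theta}), for each $\rho>1$ there is a sequence of $n$ with $d\to\infty$, and even $J=J(n)$, such that $\lambda^{-J}\xi/\ep_J\to\rho$. Along it,
\[
R\sim\sqrt\rho\,\ep_J,\qquad z_J\sim(\rho-1)\ep_J/\sqrt{aD}.
\]
First take $\rho=a$. By Lemma \ref{lem:peel} and the inequality $r+1\le\lambda^r$ for integers $r\ge0$, both $x_J$ and $L_J$ are eventually at most $2R/a$. So (\ref{eq:code}) gives $\min\varphi\le26\log(2p)/a$.

Next take $\rho=\alpha/2$. Then $z_{J+1}<0$ eventually, so Lemma \ref{lem:inflate} applies to every animal with $z_J$ tiles. Since $g^*$ is strictly increasing, $f$ has increments at most $1$. Thus a tile outside an extremal animal shares at most two edges with it. An extremal animal with $\lfloor z_J/2\rfloor$ tiles therefore has more than $z_J$ adjacent tiles. Adding $\lceil z_J/2\rceil$ of them gives at least $2^{z_J-o(z_J)}$ classes of animals with $z_J$ tiles. By Lemma \ref{lem:peel}(3), $X_J$ has at most $z_J(1+3/a^2)$ tiles, so it contains at most $1.1^{z_J}$ of these classes. Hence $\log E(n)\ge z_J/2\ge R/(4\sqrt a)$ eventually, and $\max\varphi\ge1/(4\sqrt a)$. For large $p$, this exceeds the bound on $\min\varphi$.
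\end{proof}

\section{Exact enumeration}

We continue to assume that $D>0$. Walks in this section follow the edges of the tessellation. The \emph{area} of a closed walk is the sum of its winding numbers around all tiles.

\begin{lem}\label{lem:walks}
The closed walks of length $P(n)$ and area $n$ are exactly the counterclockwise boundaries of the extremal animals with $n$ tiles.
\end{lem}

\begin{proof}
Such boundaries are closed walks by Corollary \ref{cor:crit}. Conversely, let $w$ be the winding number function of a closed walk of length $P(n)$ and area $n$. Its jump across an edge is at most the number of times that the edge is used. So the sets $\{w\ge k\}$ and $\{w\le-k\}$, for $k\ge1$, have total perimeter at most $P(n)$ and total size $n'\ge n$.

Two extremal animals placed far apart form a filled set. So Lemma \ref{lem:filled} gives $f(n_1+n_2)\ge f(n_1)+f(n_2)$, that is, $P(n_1)+P(n_2)\ge P(n_1+n_2)+2$. If two or more of the level sets were nonempty, their total perimeter would be at least $P(n')+2>P(n)$. Hence $w$ is the indicator function of a set of $n$ tiles with perimeter $P(n)$, and the walk goes once around it.
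\end{proof}

The next lemma applies Cannon's idea of cone types \cite{Cannon} at a logarithmic scale. See \cite{EW} for a related algorithm that finds short contractible closed walks.

\begin{lem}\label{lem:dp}
Given $\ell$ and a walk $\gamma$ of length $O(\ell)$ from $y$ to $x$, one can compute, in time polynomial in $\ell$, the number of walks $\omega$ of length $\ell$ from $x$ to $y$ with each value of the area of $\omega\gamma$.
\end{lem}

\begin{proof}
We use standard facts on Gromov hyperbolic graphs \cite[Chapter III.H.1]{BH}. Vertices within distance $O(\ell)$ of $x$ have exact algebraic coordinates with $O(\ell)$ digits. A shortest path between two vertices stays within bounded distance of the hyperbolic segment joining them, so it can be found in polynomial time. The area of a closed walk is its signed hyperbolic area divided by that of a tile, so it too can be computed in polynomial time. We record the area of an open walk by closing it with a stored shortest path. Under concatenation, these areas add, up to computable integer corrections.

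Let $h(u)=\dist(x,u)$ be the \emph{height} of a vertex $u$. Call a walk from $u$ \emph{high} if it has length at most $\ell$ and never goes below height $h(u)$. Let $u'$ be equal or adjacent to the end of such a walk. Iterating the hyperbolicity inequality along the walk shows that the Gromov product $(u\cdot u')_x$ is at least $h(u)-r$, for an integer $r=O(\log\ell)$. So any shortest paths from $x$ to $u$ and to $u'$ are within a constant distance $\delta$ of each other at height $\max(0,h(u)-r)$. Let $u^-$ be the vertex at this height on a chosen shortest path to $u$. Then
\begin{equation}\label{eq:height}
h(u')=\min\{h(v)+\dist(v,u'):\dist(v,u^-)\le\delta\}.
\end{equation}
The \emph{type} of $u$ consists of the function $h-h(u^-)$ on the $\delta$-ball around $u^-$ and the chosen path from $u^-$ to $u$, up to orientation-preserving symmetries. There are $e^{O(r)}=\ell^{O(1)}$ types. By (\ref{eq:height}) and induction on length, a symmetry that matches the types of two vertices also matches their high walks and preserves relative heights along them.

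An \emph{arch} is a high walk that ends at its starting height. It ends within distance $2r+\delta$ of its start, which leaves $\ell^{O(1)}$ possible endpoints. A nontrivial arch decomposes uniquely in one of two ways: a level step followed by an arch; or a step up, an arch, a step down, and an arch. This is a recursion in the length for the number of arches with a given starting type, endpoint, length and area. Storing the results by type, we evaluate it in polynomial time.

Finally, cut a walk from $x$ to $y$ at its last visit to each height $k<h(y)$. This writes it uniquely as a sequence of arches at heights $0,\dots,h(y)$, joined by steps up. From either end of the arch at height $k$, the rest of the walk is high and ends at $y$. So both ends lie within distance $r+\delta$ of the vertex at height $\max(0,k-r)$ on a fixed shortest path from $x$ to $y$. There are polynomially many such vertices, and a second recursion, in $k$, completes the count.
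\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $\ell=P(n)$. An extremal animal with a chosen perimeter edge is encoded, up to orientation-preserving symmetries, by its sequence of $\ell$ interior angles. The dihedral group of order $2\ell$ acts on these sequences by shifts and reversals, and $E(n)$ is the number of orbits. By Burnside's lemma, it suffices to count the sequences fixed by each group element.

For the identity, we count the closed walks of length $\ell$ and area $n$ with a given first edge. Lemmas \ref{lem:walks} and \ref{lem:dp} do this.

A reversal is conjugate to one that fixes the first edge or its initial vertex. A fixed sequence then corresponds to an animal that is symmetric in one of boundedly many mirror lines. Its boundary is determined by one half, which ends on the mirror or at an edge bisected by it. There are $O(\ell)$ possible endpoints. For each of them, the area of the whole walk is twice the recorded area of the half, plus a computable constant. So Lemmas \ref{lem:walks} and \ref{lem:dp} apply again.

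A sequence is fixed by a shift of order $k>1$ exactly when the animal is invariant under the rotation by $2\pi/k$ about some point $o$. This point lies in the interior of the animal, and is a vertex, the midpoint of an edge, or the center of a tile. For a fixed $o$ of each kind, let $m_o$ be the number of invariant extremal animals, counted as sets of tiles. Let $r_o\in\{q,2,p\}$ be the number of rotations of the tessellation about $o$. The number of fixed sequences is $\sum_o\ell m_o/r_o$, where $m_o=0$ unless $k$ divides $r_o$.

To compute $m_o$, fix a shortest path of adjacent tiles, of length $n$, starting from a tile that contains $o$. Each animal in question contains the first tile of this path and not the last. So its boundary crosses the path with total signed multiplicity $1$. Thus $m_o$ is a signed sum, over the $2n$ directed edges that cross the path, of the number of invariant boundaries starting with that edge. Such a boundary is determined by its first $\ell/k$ steps, which lead from a vertex to its image under the rotation. Its area is $k$ times the recorded area of those steps, plus a computable constant. Lemmas \ref{lem:walks} and \ref{lem:dp} count these as well.
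\end{proof}

\section{Conclusions and open problems}

Theorem \ref{thm:asym}, Equation (\ref{eq:theta}) and the equidistribution of $\theta_n$ give the following.

\begin{cor}\label{cor:typical}
Let $D>0$. Then $E(n)$ is bounded on a set of integers if and only if $d(n)$ is. We have $\log E(n)=O(\sqrt n)$ for all $n$. For every $\delta>0$, we have $\log E(n)\ge c\sqrt{\delta n}$ outside a set of upper density at most $\delta$, where $c>0$ depends only on $p$ and $q$.
\end{cor}

One reason for this abundance is that inflation makes any set extremal. H\"aggstr\"om, Jonasson and Lyons \cite{HJL} showed that repeated inflation attains the isoperimetric constant in the limit. In fact, it reaches the exact minimum after finitely many steps.

\begin{cor}
Let $D>0$, and let $K$ be any nonempty finite set of tiles. Then $N^k(K)$ is an extremal animal for all large $k$.
\end{cor}

\begin{proof}
Let $x_k=|N^k(K)|$ and $\zeta_k=\eta_k(x_k,x_{k-1})$. For large $k$, the set $N^k(K)$ is connected and has at least $x_{k-1}$ interior vertices. So $x_{k-1}+x_{k+1}\le a_kx_k+2$, and (P4) gives $\zeta_{k+1}\le\zeta_k/\lambda$. Hence $\limsup\zeta_k\le0$. If $x_{k-1}\le f_k(x_k)-1$, then (\ref{eq:xieta}) or its dual gives $\zeta_k\ge1-O(1/x_k)$. So $x_{k-1}\ge f_k(x_k)$ for large $k$, and Corollary \ref{cor:crit} applies.
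\end{proof}

Several questions remain. Theorem \ref{thm:exact} determines $E(n)$ by recursions, but we have no closed generating function like Kurz's for polyominoes. The function $\varphi$ is known only through the limit (\ref{eq:phi}), and we have not evaluated it for any pair $\{p,q\}$. We also do not know whether it is nonconstant for every hyperbolic pair. Finally, it would be interesting to describe the typical shape of an extremal animal chosen uniformly at random.

\end{document}
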